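\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty,palatino}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\E{\mathcal{E}}
\def\Y{\mathcal{Y}}
\def\mc#1{\mathcal{#1}}
\def\mf#1{\mathfrak{#1}}
\def\tx#1{\mathrm{#1}}
\def\ol#1{\overline{#1}}
\def\hat{\widehat}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\sectionfont{\centering\scshape\normalsize}
\subsectionfont{\bfseries\normalsize}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\scshape Global rigid inner forms via induced tori\end{center}
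\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Kaletha's duality theorem for the global rigid
Galois gerbe of a number field, for tori and for all connected reductive
groups. For induced tori the theorem amounts to the Hasse principle for
Brauer groups, and a lifting property of the gerbe reduces all tori to
induced ones. The gerbe itself is obtained by a compactness argument, as
the only one that has the prescribed localizations and is unramified almost
everywhere. We then deduce the factorization of the adelic transfer factor
and the construction of the pairing in the multiplicity formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a number field $F$. Kottwitz's
conjectural formula \cite[\S12]{Kot84} for multiplicities in the discrete
spectrum of $G$ involves a pairing between an adelic $L$-packet and a finite
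group attached to its parameter. When $G$ is not quasi-split, the local
factors of this pairing, like the local transfer factors, are normalized by
making $G$ into a rigid inner twist at each place \cite{KalRI}. These local
structures must be chosen coherently. To this end Kaletha \cite{KalGRI}
constructed an extension $\E$ of the absolute Galois group $\Gamma$ by a
pro-finite group $P$, which receives maps from all the local gerbes $W_v$.
His main theorem \cite[Theorems 3.7.3 and 3.8.1]{KalGRI} is a functorial
bijection
\[ \iota : \Y(Z \to G) \longrightarrow H^1_\tx{ab}(P \to \E,Z \to G), \]
where $Z \subset G$ is a finite central subgroup and $\Y(Z \to G)$ is an
explicit group built from $\pi_1(G)$ and $\pi_1(G/Z)$. The bijection extends
the Tate--Nakayama isomorphism and commutes with localization.

The purpose of this paper is to give a simpler proof of this theorem, with no
restriction on $F$, $G$, or $Z$. We obtain the following.

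\begin{enumerate}
\item There is a unique gerbe bound by $P$ that has the prescribed
localizations and is unramified almost everywhere (Proposition
\ref{pro:gerbe}).
\item The duality theorem holds for every gerbe with the prescribed
localizations, unramified or not (Theorems \ref{thm:tori} and
\ref{thm:red}).
\item The adelic transfer factor is the product of the normalized local
ones (Proposition \ref{pro:tf}). Granting the local conjecture of
\cite{KalRI}, as is done in \cite{KalGRI}, the local pairings multiply to a
canonical global pairing (Proposition \ref{pro:pair}).
\end{enumerate}

No result of \cite{KalGRI} is used in the proofs. The inputs for the first
two items are Poitou--Tate duality, the local theory of \cite{KalRI}, and
standard facts about maximal tori.

Let us describe the argument for a torus $T$ with cocharacter lattice $Y$.
We let $Z$ exhaust the torsion of $T$, so that the group to be computed is
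$H^1(\E,T)$. We show that it is a quotient of the rational vector space
$D(Y_\Q)$ of finitely supported families $(\lambda_v)$ in $Y \otimes \Q$
whose sum and whose local norms vanish. If $T$ is induced, a class in
$H^1(\E,T)$ is determined by its restriction to $P$, and the Hasse principle
for Brauer groups tells us which restrictions occur. This defines $\iota$ for
induced tori without writing down a cocycle. The functor $D(Y_\Q)$ preserves
surjections, so the definition propagates to all tori. Finally, $H^1(\E,-)$
preserves surjections as well, because every class in $H^2(\Gamma,K)$, for a
torus $K$, is a push-forward of the class of $\E$. A short diagram chase
completes the proof.

The proof in \cite{KalGRI} starts instead from Tate's classes for rings of
$S$-integers. It follows them through a tower of fields and sets of places,
defines $\iota$ on gerbes of finite level by unbalanced cup products, shows
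that the automorphisms of those gerbes do no harm, and passes to the limit.
The canonical class is then singled out using adelic hypercohomology of
complexes of tori. We need none of these steps. Tate's isomorphism appears
only at the end, when we check that $\iota$ extends it. For reductive groups,
a fibre product of two maximal tori replaces the computation with explicit
cocycles, and the bijectivity of $\iota$ no longer depends on the Hasse
principle for simply connected groups.

The construction has been revisited several times. Ta\"ibi \cite{Tai18} made
the gerbe and $\iota$ explicit by building compatible Tate cocycles in a
tower. He also established the ramification property that we use here as a
definition. Kaletha and Ta\"ibi \cite{KT23} showed that the conditions on the
tower reduce to the density condition \eqref{eq:dense}, which we adopt.
Dillery \cite{Dil25} carried Kaletha's method over to function fields. Kang
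\cite{Kan26} studies abelianization for general gerbes, taking the duality
theorem as an input.

We borrow a number of ideas. Reduction to induced tori is the method by which
Kottwitz computed $B(T)$ over a $p$-adic field \cite[\S2]{Kot85}. Specifying
a global gerbe through its localizations goes back to Langlands and Rapoport
\cite{LR87}. The identity \eqref{eq:move}, and the use of duality and
compactness to pass from $X^*(P)$ to $P$, are taken from \cite{KalGRI}; for
the coinvariants in Lemma \ref{lem:R} see also \cite[\S11]{KotBG}.
Fundamental tori are used as in \cite{Kot86}, \cite{Bor98}, and
\cite{KalGRI}. The deduction of the third item from the second follows
\cite[\S4]{KalGRI} with small changes, and is included for completeness.

Section \ref{sec:not} fixes notation and states the results we quote. In
Subsections \ref{sub:lin}--\ref{sub:gerbe} we construct $\Y$, $P$, and $\E$.
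Subsection \ref{sub:lift} proves the lifting property, and Subsections
\ref{sub:tori} and \ref{sub:red} prove the duality theorem. Section
\ref{sec:app} contains the applications.

\section{Notation and recollections} \label{sec:not}

\subsection{Galois modules}

Let $\Gamma=\tx{Gal}(\ol F/F)$. The letter $E$ denotes a finite Galois
extension of $F$ in $\ol F$, with group $\Gamma_{E/F}$ and set of places
$V_E$. We fix a set $\dot V$ of places of $\ol F$, one above each place of
$F$. For $v \in \dot V$ let $\Gamma_v$ be the decomposition group and
$\Gamma_{E/F,v}$ its image in $\Gamma_{E/F}$. We assume that
\begin{equation} \label{eq:dense}
\Gamma_{E/F}=\bigcup_{v \in \dot V}\Gamma_{E/F,v} \qquad\text{for every } E.
\end{equation}
Such sets exist by Chebotarev's theorem, and \eqref{eq:dense} is among the
conditions imposed in \cite{KalGRI}. We identify $\dot V$ with its image in
$V_E$. The letter $v$ always denotes an element of $\dot V$.

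Let $\Lambda$ be a discrete $\Gamma$-module. We write $I\Lambda$ and
$I_v\Lambda$ for the subgroups generated by the elements
$\sigma\lambda-\lambda$ with $\sigma \in \Gamma$ and $\sigma \in \Gamma_v$
respectively. We put $\Lambda^\vee=\Hom(\Lambda,\Q/\Z)$ and
$\Lambda_\Q=\Lambda \otimes \Q$. For a set $\Sigma$ let $\Lambda[\Sigma]_0$
be the group of finite sums $\sum_{w \in \Sigma}\lambda_w[w]$ with
$\sum\lambda_w=0$. With $N_{E,v}=\sum_{\sigma \in \Gamma_{E/F,v}}\sigma$, put
\begin{align*}
D_v(\Lambda)&=\{\lambda \in \Lambda \mid N_{E,v}\lambda=0
  \text{ for all large } E\},\\
D(\Lambda)&=\{\lambda \in \Lambda[\dot V]_0 \mid \lambda_v \in D_v(\Lambda)
  \text{ for all } v\}.
\end{align*}
These are left exact functors, and $I_v\Lambda \subset D_v(\Lambda)$. For
archimedean $v$ the group $D_v(\Lambda)$ is the kernel of the norm of
$\Gamma_v$. For finite $v$ it contains all torsion elements, since every
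positive integer divides some local degree. If $\Lambda$ is torsion-free and
split by $E$, then $D_v(\Lambda)$ is the kernel of $N_{E,v}$.

All cochains are continuous. We write $\ker^r(\Gamma,-)$ for the group of
locally trivial classes in $H^r(\Gamma,-)$.

\begin{fct}[{\cite[I.2, I.4]{Mil06}, \cite[VII.2, VIII.6]{NSW08}}]
\label{fct:pt}
Let $Z$ be a finite multiplicative $F$-group and $A=X^*(Z)$. The following
hold, and the dualities are functorial.
\begin{enumerate}
\item For $r=1,2$ the finite groups $H^r(\Gamma_v,Z)$ and
$H^{2-r}(\Gamma_v,A)$ are dual. Here $H^0$ means $\hat H^0$ if $v$ is
archimedean.
\item For $r=1,2$ the groups $\ker^r(\Gamma,Z)$ and $\ker^{3-r}(\Gamma,A)$
are finite and dual. So are $\ker^1(\Gamma,T)$ and $\ker^2(\Gamma,X^*(T))$
for a torus $T$.
\item The sequence
$H^2(\Gamma,Z) \to \bigoplus_v H^2(\Gamma_v,Z) \to (A^\Gamma)^\vee$ is exact.
The cokernel $C(Z)$ of $H^1(\Gamma,Z) \to \prod'_v H^1(\Gamma_v,Z)$, the
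product being restricted with respect to unramified classes, is the compact
group dual to $H^1(\Gamma,A)/\ker^1(\Gamma,A)$.
\item We have $\ker^3(\Gamma,Z)=0$. By the Hasse principle for the Brauer
group of $E$, the group $\ker^2$ vanishes for $\Res_{E/F}\mathbb G_m$ and
$\Res_{E/F}\mu_n$.
\end{enumerate}
\end{fct}

\subsection{Gerbes} \label{sub:gerbes}

Let $1 \to P \to \E \to \Gamma \to 1$ be an extension of pro-finite groups,
where $P$ is (the group of $\ol F$-points of) a pro-finite multiplicative
$F$-group. Choose a continuous section $\sigma \mapsto \tilde\sigma$ with
$\tilde 1=1$. The class of $\E$ is that of the cocycle
$\xi(\sigma,\tau)=\tilde\sigma\tilde\tau\,\widetilde{\sigma\tau}^{-1}$.

Let $G$ be an affine algebraic $F$-group and $Z$ a finite central
$F$-subgroup. Such pairs $[Z \to G]$ form a category. Let
$Z^1(P \to \E,Z \to G)$ be the set of cocycles $\E \to G(\ol F)$ that map $P$
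into $Z$, and $H^1(P \to \E,Z \to G)$ the set of their classes. Through
$z(p\tilde\sigma)=\phi(p)g(\sigma)$, such a cocycle is the same as a pair
\begin{equation} \label{eq:pair}
\phi \in \Hom_F(P,Z),\quad g : \Gamma \to G(\ol F),\qquad
\partial g=\phi(\xi),
\end{equation}
where
$\partial g(\sigma,\tau)=g(\sigma)\,{}^\sigma g(\tau)\,g(\sigma\tau)^{-1}$.
Recall that $\partial g$ is a $2$-cocycle whenever its values are central.
For a torus $T$ we obtain the exact sequence
\begin{equation} \label{eq:infres}
0 \to H^1(\Gamma,T) \to H^1(\E,T) \to \Hom_F(P,T)
\xrightarrow{\phi \mapsto \phi(\xi)} H^2(\Gamma,T),
\end{equation}
in which $H^1(P \to \E,Z \to T)$ is the preimage of $\Hom_F(P,Z)$.

Now let $G$ be connected reductive, and let $\rho : G_\tx{sc} \to G$ come
from the simply connected cover of the derived group. Write $G^z_\tx{sc}$ for
the inner twist of $G_\tx{sc}$ defined by a cocycle $z$. The set
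$H^1_\tx{ab}(P \to \E,Z \to G)$ is the quotient of $H^1(P \to \E,Z \to G)$
that identifies the classes of $z$ and $\rho(y)z$ for
$y \in Z^1(\Gamma,G^z_\tx{sc})$. Since $G=\rho(G_\tx{sc})Z(G)$, two cocycles
have the same image in $H^1_\tx{ab}$ exactly when
\begin{equation} \label{eq:equiv}
z_2=\partial t\cdot\rho(y)\cdot z_1 \qquad\text{with } t \in Z(G)(\ol F),\
y \in Z^1(\Gamma,G^{z_1}_\tx{sc}).
\end{equation}

For a maximal torus $T \subset G$ we put $T_\tx{sc}=\rho^{-1}(T)$ and
\[ Y=X_*(T),\quad \bar Y=X_*(T/Z),\quad Q=X_*(T_\tx{sc}),\quad
\Lambda=Y/Q,\quad \bar\Lambda=\bar Y/Q. \]
Conjugation identifies the $\Gamma$-modules $\Lambda=\pi_1(G)$ and
$\bar\Lambda=\pi_1(G/Z)$ for different $T$ \cite[\S1]{Bor98}. We have
$\bar\Lambda/\Lambda=\bar Y/Y=A^\vee$, where $A=X^*(Z)$.

These definitions also apply over $F_v$, to the local gerbe
$1 \to u_v \to W_v \to \Gamma_v \to 1$ of \cite[\S3]{KalRI}. The module
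$X^*(u_v)$ consists of the locally constant functions $\Gamma_v \to \Q/\Z$
whose sum over $\Gamma_{E/F,v}$ is zero for large $E$. Evaluation at $1$
gives $\Hom_{F_v}(u_v,Z)=D_v(A^\vee)$. The class $\xi_v$ of $W_v$ is defined,
through local duality, by
\begin{equation} \label{eq:xiv}
\inv_v\big(a(\lambda(\xi_v))\big)=-\<a,\lambda\>,\qquad
a \in A^{\Gamma_v},\ \lambda \in D_v(A^\vee).
\end{equation}
By Fact \ref{fct:pt}(1), every class in $H^2(\Gamma_v,Z)$ is of the form
$\lambda(\xi_v)$.

\begin{fct}[{\cite[\S4, Theorem 4.11]{KalRI}}] \label{fct:loc}
For connected reductive $G$ there is a bijection, functorial in $[Z \to G]$,
\[ \iota_v : \Y_v(Z \to G):=D_v(\bar\Lambda)/I_v\Lambda \longrightarrow
H^1_\tx{ab}(u_v \to W_v,Z \to G). \]
If $G$ is a torus, it is a group isomorphism, the restriction of
$\iota_v(\lambda)$ to $u_v$ is the image of $\lambda$ in $D_v(A^\vee)$, and
for $Z=1$ it is the local Tate--Nakayama isomorphism.
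\end{fct}

\section{The global gerbe and its cohomology}

\subsection{The group $\Y(Z \to G)$} \label{sub:lin}

In this subsection $\Lambda$ is any finitely generated $\Gamma$-module.

\begin{lem} \label{lem:sum}
Let $\Lambda'$ be a $\Gamma$-module containing $\Lambda$. If
$(\lambda_v) \in \bigoplus_v D_v(\Lambda')$ and $\sum\lambda_v \in I\Lambda$,
then $(\lambda_v)$ is congruent modulo $\bigoplus_v I_v\Lambda$ to an element
of $D(\Lambda')$.
\end{lem}
\begin{proof}
By \eqref{eq:dense} we have $I\Lambda=\sum_v I_v\Lambda$.
\end{proof}

\begin{lem} \label{lem:R}
Let $E$ split $\Lambda$. The map
$\Lambda[\dot V]_0 \to (\Lambda[V_E]_0)_\Gamma$ is surjective. Its kernel
$R(\Lambda)$ is independent of $E$ and lies in $\bigoplus_v I_v\Lambda$,
hence in $D(\Lambda)$. The functor $R$ preserves surjections.
\end{lem}
\begin{proof}
Given $\sigma \in \Gamma_{E/F}$, choose $v \in \dot V$ with $\sigma v=v$ in
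$V_E$. For $y \in \Lambda$ and $w \in V_E$ we have
\begin{equation} \label{eq:move}
(\sigma-1)(y[w]-y[v])=\sigma y[\sigma w]-y[w]-(\sigma y-y)[v].
\end{equation}
Choosing $\sigma$ with $\sigma w \in \dot V$, we can thus trade $y[w]$ for
terms supported on $\dot V$. This gives surjectivity.

For $E' \supset E$, the kernel of the surjection
$\Lambda[V_{E'}]_0 \to \Lambda[V_E]_0$ is spanned by the elements
$y[\sigma w]-y[w]$ with $\sigma \in \tx{Gal}(E'/E)$. These vanish in the
coinvariants by \eqref{eq:move} for $E'$. Hence the coinvariants, and with
them $R(\Lambda)$, do not depend on $E$. The inclusion follows from
$(\Lambda[V_E])_\Gamma=\bigoplus_v\Lambda/I_v\Lambda$. The last claim follows
from the snake lemma, since $R$ is the kernel of a surjection from an exact
functor to a right exact one.
\end{proof}

\begin{lem} \label{lem:free}
Let $Y$ be a free $\Z[\Gamma_{E/F}]$-module of finite rank. Then $R(Y)=D(Y)$.
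An element of $D(Y_\Q/Y)$ lifts to $D(Y_\Q)$ provided each of its components
lifts to $D_v(Y_\Q)$.
\end{lem}
\begin{proof}
The $\Gamma_{E/F}$-modules $Y[V_E]_0$ and $Y$ are induced, so their
$\hat H^{-1}$ vanishes. An element of $D(Y) \subset Y[V_E]_0$ is killed by
the norm of $\Gamma_{E/F}$, and therefore lies in $R(Y)$. For the second
claim choose lifts $\lambda_v \in D_v(Y_\Q)$, almost all zero. Their sum lies
in $Y$ and is killed by the norm, so it lies in $IY$. Apply Lemma
\ref{lem:sum}.
\end{proof}

For connected reductive $G$, in the notation of Subsection \ref{sub:gerbes},
we define
\[ \Y(Z \to G)=D(\bar\Lambda)/R(\Lambda). \]
It maps to $D(A^\vee)$ by reduction, and to $\Y_v(Z \to G)$ by
$\lambda \mapsto \lambda_v$.

This is the group called $\bar Y[V_{\ol F},\dot V]_{0,+,\tx{tor}}$ in
\cite[\S3.7, \S3.8]{KalGRI}. Indeed, that group is the colimit of
\[ \frac{\{y \in \bar\Lambda[S_E]_0 \mid N_{E/F}\,y=0,\
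y_w \in \Lambda \text{ for } w \notin \dot V\}}{I(\Lambda[S_E]_0)} \]
along an exhaustive tower of pairs $(E,S)$. Here $S_E \subset V_E$ is the
preimage of a finite set $S$ of places of $F$, and each element of
$\Gamma_{E/F}$ fixes a point of $S_E \cap \dot V$. (For tori the norm
condition is equivalent to the class of $y$ being torsion.) The transition
maps push forward along sections that preserve $\dot V$. By \eqref{eq:move}
every class has a representative $y$ supported on $\dot V$. The transition
maps leave such a $y$ unchanged, the norm condition says that $N_{E,v}y_v=0$
for all $v$, and $y$ vanishes in the colimit exactly when
$y \in R(\Lambda)$. On these representatives the maps $l_v$ of \cite{KalGRI}
are $y \mapsto y_v$.

\subsection{The group $P$} \label{sub:P}

For an abelian group $B$ let $\mc C(B)$ be the group of locally constant
functions $\Gamma \to B$. Left and right translation give two commuting
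actions of $\Gamma$ on it. We form $\mc D(B)=D(\mc C(B))$ using right
translation, and make it a $\Gamma$-module by left translation. For a
finitely generated $\Gamma$-module $X$, evaluation at $1$ identifies
$\Hom_\Gamma(X,\mc C(B))$ with $\Hom(X,B)$, and turns right translation into
the natural action. Hence
\begin{equation} \label{eq:rep}
\Hom_\Gamma(X,\mc D(B))=D(\Hom(X,B)).
\end{equation}

Let $P$ be the pro-finite multiplicative group with character module
$M=\mc D(\Q/\Z)$. Then
\[ \Hom_F(P,Z)=D(A^\vee),\qquad \Hom_F(P,T)=D(Y_\Q/Y). \]
The map $M \to X^*(u_v)$, $f \mapsto f_v|_{\Gamma_v}$, defines a homomorphism
$u_v \to P$, and composition with it is $\phi \mapsto \phi_v$. These are the
group $P_{\dot V}$ and the localization maps of \cite[\S3.3]{KalGRI}: a
function $f(\theta,w)$ in the notation used there corresponds to the family
$f_v(\theta)=f(\theta,\theta v)$. We write $M$ as an increasing union of
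finite submodules $M_i$, so that $P=\varprojlim P_i$.

\begin{lem} \label{lem:M}
We have $H^1(\Delta,M)=0$ for every closed subgroup $\Delta \subset \Gamma$,
and $\ker^2(\Gamma,M)=0$.
\end{lem}
\begin{proof}
Put $\mc C=\mc C(\Q/\Z)$. For finite $v$ we have $D_v(\mc C)=\mc C$. So
forgetting the component at one finite place $v_0$ gives
$M \cong \bigoplus_{v \neq v_0}D_v(\mc C)$, and we may treat each summand
separately. The induced module $\mc C$ is acyclic for every $\Delta$, and
$D_v(\mc C)=0$ for complex $v$.

Let $v$ be real, with $\Gamma_v=\{1,c\}$, and let $\mc C^\pm$ consist of the
functions with $f(\theta c)=\pm f(\theta)$. Then $D_v(\mc C)=\mc C^-$ is the
kernel of the map $\mc C \to \mc C^+$ sending $f$ to
$\theta \mapsto f(\theta)+f(\theta c)$. This map has an equivariant
set-theoretic section, namely composition with any function
$h : \Q/\Z \to \Q/\Z$ satisfying $2h(x)=x$. It is therefore surjective, also
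on $\Delta$-invariants, and $H^1(\Delta,\mc C^-)=0$. Finally, $\mc C^-$ is
induced from $\Gamma_v$. By Shapiro's lemma, restriction to $\Gamma_v$ is
injective on $H^2(\Gamma,\mc C^-)$.
\end{proof}

\begin{cor} \label{cor:van}
The groups $H^1(\Gamma_v,P)$, $H^1(\Gamma,P)$,
$\varprojlim\ker^2(\Gamma,P_i)$, and $\varprojlim C(P_i)$ vanish.
\end{cor}
\begin{proof}
By Fact \ref{fct:pt} and Lemma \ref{lem:M}, the inverse limits of
$H^1(\Gamma_v,P_i)$, $\ker^1(\Gamma,P_i)$, $\ker^2(\Gamma,P_i)$, and $C(P_i)$
have trivial duals, and so are zero. The vanishing of the first two gives
$\varprojlim H^1(\Gamma,P_i)=0$. Since the $P_i$ are finite, a $1$-cocycle in
$P$ that is a coboundary in each $P_i$ is a coboundary.
\end{proof}

\subsection{The gerbe} \label{sub:gerbe}

Call an extension $\E$ of $\Gamma$ by $P$ \emph{admissible} if for every $v$
the restriction of its class to $\Gamma_v$ is the image of $\xi_v$.
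Equivalently, there are continuous homomorphisms $\ell_v : W_v \to \E$
inducing $u_v \to P$ and $\Gamma_v \to \Gamma$. They define the localization
maps $\loc_v(z)=z \circ \ell_v$. By Corollary \ref{cor:van}, each $\ell_v$ is
unique up to conjugation by $P$, and every automorphism of the extension is
conjugation by an element of $P$. So the cohomology sets and their
localization maps depend only on the class of $\E$. Admissibility is what it
takes for $\loc_v$ to be defined, so it covers all gerbes for which the
theorems of \cite{KalGRI} are stated.

For finite $v$ let $\Gamma^0_v$ be the inertia group and $W_v^0$ its preimage
in $W_v$. Call the family $(\ell_v)$ \emph{unramified} if every open normal
subgroup of $\E$ contains $\ell_v(W_v^0)$ for almost all $v$. This is
insensitive to conjugating the $\ell_v$, so it is a property of $\E$. We use
the same two words for extensions by $P_i$. For those, the second property
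does depend on the family.

\begin{pro} \label{pro:gerbe}
There is an unramified admissible extension of $\Gamma$ by $P$, and it is
unique up to isomorphism.
\end{pro}
\begin{proof}
Let $\mc X_i$ be the set of isomorphism classes of pairs consisting of an
admissible extension $\E_i$ of $\Gamma$ by $P_i$ and an unramified family
$(\ell_v)$, each $\ell_v$ being taken up to conjugation by $P_i$.

The map $u_v \to P_i$ is trivial for almost all $v$. An element of
$M_i^\Gamma$ is a family of constants with sum zero. By \eqref{eq:xiv} it
therefore pairs trivially with the image of $(\xi_v)$ in
$\bigoplus_v H^2(\Gamma_v,P_i)$. By Fact \ref{fct:pt}(2,3), admissible
extensions $\E_i$ exist and form finitely many isomorphism classes.

Fix one, and choose an open normal subgroup $U \subset \E_i$ with
$U \cap P_i=1$. Then $U$ embeds as an open subgroup of $\Gamma$. Every open
subgroup of $\Gamma$ contains almost all $\Gamma_v^0$. Hence a family is
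unramified as soon as $\ell_v(W_v^0) \subset U$ for almost all $v$. Such
families exist. Indeed, $\E_i=\Gamma \times_{\Gamma/U}\E_i/U$, and for almost
all $v$ the map $\Gamma_v \to \Gamma/U$ factors through
$\Gamma_v/\Gamma_v^0=\hat\Z$, so that it lifts to a homomorphism
$\Gamma_v/\Gamma_v^0 \to \E_i/U$. The other unramified families arise from a
given one on multiplying by cocycles in $Z^1(\Gamma_v,P_i)$, almost all
trivial on $\Gamma_v^0$. The automorphisms of $\E_i$ act through
$Z^1(\Gamma,P_i)$.

Thus $\mc X_i$ is a finite non-empty disjoint union of torsors under the
compact group $C(P_i)$. The push-out maps $\mc X_{i+1} \to \mc X_i$ are
equivariant, hence continuous, so $\varprojlim\mc X_i$ is not empty. It is a
single point. Indeed, two of its elements have the same underlying classes of
extensions because $\varprojlim\ker^2(\Gamma,P_i)=0$, and then they differ by
an element of $\varprojlim C(P_i)=0$.

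Represent this point by pairs $(\E_i,(\ell_{i,v}))$ together with maps
$\E_{i+1} \to \E_i$. As $P_{i+1} \to P_i$ is surjective, we may conjugate the
$\ell_{i,v}$ successively to make them compatible. Then $\E=\varprojlim\E_i$
is admissible and unramified. If $\E'$ is another such extension, its
push-outs $\E_i'$ define the same point. The isomorphisms of pairs
$\E_i \to \E'_i$ thus form a non-empty set. It is finite, being a torsor
under the preimage of $\ker^1(\Gamma,P_i)$ in $Z^1(\Gamma,P_i)$. So there is
a compatible system of isomorphisms.
\end{proof}

\begin{cor} \label{cor:unr}
Let $\E$ be unramified and $z \in Z^1(P \to \E,Z \to G)$. Fix a model of $G$
away from finitely many places. For almost all $v$, the cocycle $\loc_v(z)$
is inflated from $Z^1(\Gamma_v/\Gamma_v^0,G(O_{F_v^\tx{ur}}))$.
\end{cor}
\begin{proof}
The cocycle $z$ is trivial on an open subgroup and takes finitely many
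values.
\end{proof}

Although we shall not need it, the gerbe of Proposition \ref{pro:gerbe} is
the canonical one of \cite[\S3.5]{KalGRI}. Ta\"ibi
\cite[Proposition 6.1.1]{Tai18} proved the conclusion of Corollary
\ref{cor:unr} for the latter gerbe. Embed $P_i$ in a torus in which the class
of that gerbe dies, and extend $P \to P_i$ to a cocycle $z$. His result for
$z$ is then the criterion in the proof above, with $U \subset \E_i$ the normal
core of $\{z=1\}$.

\subsection{Lifting cocycles} \label{sub:lift}

For the rest of this section $\E$ is any admissible extension, with class
$\xi$. Thus for $\phi \in \Hom_F(P,Z)$ the localization of $\phi(\xi)$ at $v$
is $\phi_v(\xi_v)$.

\begin{pro} \label{pro:surj}
Let $K$ be a finite multiplicative group or a torus. Every
$h \in H^2(\Gamma,K)$ is of the form $\phi(\xi)$ with $\phi \in \Hom_F(P,K)$.
\end{pro}
\begin{proof}
A class in a torus is torsion, and so comes from a finite subgroup. We may
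therefore assume that $K$ is finite. Put $A=X^*(K)$.

We first solve the problem modulo $\ker^2(\Gamma,K)$. Choose
$\lambda_v \in D_v(A^\vee)$, almost all zero, such that $\lambda_v(\xi_v)$ is
the localization of $h$. For $a \in A^\Gamma$, the reciprocity law and
\eqref{eq:xiv} give $\<a,\sum\lambda_v\>=-\sum\inv_v(a(h))=0$. Hence
$\sum\lambda_v \in IA^\vee$. Changing $\lambda_v$ by an element of
$I_vA^\vee$ does not change $\lambda_v(\xi_v)$. So Lemma \ref{lem:sum} yields
$\phi \in D(A^\vee)$ with $h-\phi(\xi) \in \ker^2(\Gamma,K)$.

By Fact \ref{fct:pt}(4), this proves the proposition for the groups
$K'=\Res_{E/F}\mu_n^r$. In general it remains to treat
$h \in \ker^2(\Gamma,K)$. Choose a surjection $K' \to K$ from such a group,
with kernel $K''$. The boundary of $h$ lies in $\ker^3(\Gamma,K'')=0$, so $h$
comes from $H^2(\Gamma,K')$.
\end{proof}

\begin{cor} \label{cor:lift}
Let $G' \to G$ be a surjection of affine algebraic groups whose kernel $K$ is
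central, and is finite or a torus. Let $z \in Z^1(\E,G)$, and suppose that
$z|_P$ lifts to $\phi \in \Hom_F(P,Z(G'))$. Then $z$ lifts to a cocycle in
$G'$ whose restriction to $P$ lies in $\phi\cdot\Hom_F(P,K)$. In particular,
$Z^1(P \to \E,Z \to G) \to Z^1(\Gamma,G/Z)$ is surjective for every
$[Z \to G]$.
\end{cor}
\begin{proof}
Lift $\sigma \mapsto z(\tilde\sigma)$ to a cochain $g$ in $G'$. Then
$\partial g\cdot\phi(\xi)^{-1}$ lies in $Z^2(\Gamma,K)$. By the proposition
it equals $\chi(\xi)\,\partial b$ for some $\chi \in \Hom_F(P,K)$ and some
cochain $b$ in $K$. The pair $(\phi\chi,gb^{-1})$ satisfies \eqref{eq:pair}
and lifts $z$.
\end{proof}

\subsection{Duality for tori} \label{sub:tori}

\begin{thm} \label{thm:tori}
On the category of pairs $[Z \to T]$ with $T$ a torus, there is a unique
morphism of functors
\[ \iota : \Y(Z \to T) \to H^1(P \to \E,Z \to T) \]
such that $\iota(\lambda)|_P$ is the image of $\lambda$ in
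$D(A^\vee)=\Hom_F(P,Z)$. It is an isomorphism of groups, and
$\loc_v\iota(\lambda)=\iota_v(\lambda_v)$ for all $v$. For $Z=1$ it is the
global Tate--Nakayama isomorphism.
\end{thm}

\begin{proof}
The groups $D(\bar Y)$ exhaust $D(Y_\Q)$ as $Z$ grows. Moreover, $D(\bar Y)$
and $H^1(P \to \E,Z \to T)$ are the preimages of $\Hom_F(P,Z)$ in $D(Y_\Q)$
and in $H^1(\E,T)$. Apart from the last sentence, the theorem therefore
follows from this claim. There is a unique natural map
\[ \iota : D(Y_\Q) \to H^1(\E,T) \qquad\text{with}\qquad
\iota(\lambda)|_P=(\lambda \bmod Y), \]
and it is a surjective homomorphism with kernel $R(Y)$, compatible with
localization. Call $T$ \emph{induced} if $Y$ is free over some
$\Z[\Gamma_{E/F}]$.

\medskip\noindent\underline{Step 1:} \emph{Induced tori.}
Here $H^1(\Gamma,T)=0$. So \eqref{eq:infres} identifies $H^1(\E,T)$ with the
group of $\phi \in D(Y_\Q/Y)$ such that $\phi(\xi)=0$ in $H^2(\Gamma,T)$. By
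Fact \ref{fct:pt}(4), this means that $\phi_v(\xi_v)=0$ in $H^2(\Gamma_v,T)$
for all $v$. By Fact \ref{fct:loc} and the local form of \eqref{eq:infres},
that holds if and only if every $\phi_v$ lifts to $D_v(Y_\Q)$. By Lemma
\ref{lem:free}, this in turn holds if and only if $\phi$ lifts to $D(Y_\Q)$.

Hence $\iota$ exists, is unique, and is a surjective homomorphism with kernel
$D(Y)=R(Y)$. Global and local classes in an induced torus are determined by
their restrictions to $P$ and $u_v$. So $\iota$ is natural for maps between
induced tori, and $\loc_v\iota(\lambda)=\iota_v(\lambda_v)$.

\medskip\noindent\underline{Step 2:} \emph{Definition in general.}
Choose $p : T' \to T$ with $T'$ induced and $Y' \to Y$ surjective. The map
$Y'_\Q \to Y_\Q$ has an equivariant section, so every $\lambda \in D(Y_\Q)$
lifts to some $\lambda' \in D(Y'_\Q)$. Naturality forces us to put
$\iota(\lambda)=p\,\iota(\lambda')$.

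Suppose that also $\lambda=q\lambda''$, where $q : T'' \to T$ is any map from
an induced torus. Then $(\lambda',\lambda'')$ lies in
$D((Y'\times_Y Y'')_\Q)$, and so it too comes from an induced torus. The
naturality in Step 1 gives $p\,\iota(\lambda')=q\,\iota(\lambda'')$. Thus
$\iota$ is well defined and natural. It inherits additivity and compatibility
with localization from $T'$.

\medskip\noindent\underline{Step 3:} \emph{Surjectivity.}
Let $x \in H^1(\E,T)$ and $\phi=x|_P$. For each $v$, the component $\phi_v$
is the restriction of $\loc_v(x)$ to $u_v$. So it lifts to $D_v(Y_\Q)$, and
from there to $D_v(Y'_\Q)$. This gives lifts $\phi'_v \in D_v(Y'_\Q/Y')$,
which we take to be zero for almost all $v$. Their sum maps to zero in
$Y_\Q/Y$. Subtracting it from the component at one finite place, we obtain a
lift of $\phi$ to $D(Y'_\Q/Y')=\Hom_F(P,T')$. The kernel $K$ of $p$ is a
torus, so $x$ lifts to $H^1(\E,T')$ by Corollary \ref{cor:lift}. Now apply
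Step 1.

\medskip\noindent\underline{Step 4:} \emph{The kernel.}
By Lemma \ref{lem:R} we have $R(Y)=pR(Y')$, so $\iota$ kills $R(Y)$.
Conversely, let $\iota(\lambda)=0$ and lift $\lambda$ to $\lambda'$. Then
$\iota(\lambda')$ comes from $H^1(\E,K)$. By Step 3 applied to $K$, it equals
$\iota(\kappa)$ for some $\kappa \in D(X_*(K)_\Q)$. Hence
$\lambda'-\kappa \in R(Y')$, and $\lambda \in R(Y)$. The claim is proved.

\medskip\noindent\underline{Step 5:} \emph{Comparison with Tate's
isomorphism.}
Let $E$ split $T$ and let $S$ be a large enough set of places. Cup product
with the class of \cite{Tate66}, followed by inflation, is a map
\[ \tx{TN}_{E,S} : \hat H^{-1}(\Gamma_{E/F},Y[S_E]_0) \to H^1(\Gamma,T). \]
We use only two properties from \cite{Tate66}. The map is natural in tori
split by $E$. For $\lambda \in D(Y)$ supported above $S$, the localization of
$\tx{TN}_{E,S}(\lambda)$ at $v$ is the local Tate--Nakayama image of
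$\lambda_v$. The global isomorphism is the colimit of these maps, so we must
show that $\tx{TN}_{E,S}(\lambda)=\iota(\lambda)$ for all large $(E,S)$.

We first check that $\mc D(\Q) \to M$ is surjective. Given $f \in M$, choose
$E$ such that all $f_v$ factor through $\Gamma_{E/F}$ and satisfy
$N_{E,v}f_v=0$. Let $L$ be the free module of functions
$\Gamma_{E/F} \to \Z$ under right translation. Since $L_\Q/L$ is
cohomologically trivial, $f_v$ lies in $I_v(L_\Q/L)$, and so lifts to
$D_v(L_\Q)$. By Lemma \ref{lem:free}, $f$ lifts to
$D(L_\Q) \subset \mc D(\Q)$. As $\mc D(\Q)$ is a rational vector space, it
follows that
\[ H^2(\Gamma,\mc D(\Z))=H^1(\Gamma,M)=0. \]

By \eqref{eq:rep} we may regard $\lambda \in D(Y)$ as a map
$X^*(T) \to \mc D(\Z)$. The group $\ker^2(\Gamma,X^*(T))$ is finite, so it
already dies in some finitely generated submodule $X_1 \subset \mc D(\Z)$
containing the image of $\lambda$. Dually, we obtain a map of tori
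$q : T_1 \to T$ and an element $\lambda_1 \in D(X_*(T_1))$ with
$q\lambda_1=\lambda$. By Fact \ref{fct:pt}(2), $q$ kills
$\ker^1(\Gamma,T_1)$. For large $(E,S)$ the classes
$\tx{TN}_{E,S}(\lambda_1)$ and $\iota(\lambda_1)$ are defined and agree
locally. So their images under $q$ are equal.
\end{proof}

\subsection{Duality for connected reductive groups} \label{sub:red}

\begin{thm} \label{thm:red}
The isomorphism of Theorem \ref{thm:tori} extends uniquely to a bijection
\[ \iota : \Y(Z \to G) \to H^1_\tx{ab}(P \to \E,Z \to G), \]
functorial in pairs $[Z \to G]$ with $G$ connected reductive. It satisfies
$\loc_v\iota(\lambda)=\iota_v(\lambda_v)$, and the following sequence is
exact:
\[ \Y(Z \to G) \to \bigoplus_v\Y_v(Z \to G) \xrightarrow{\ \sum\ }
(\bar\Lambda/I\Lambda)[\tx{tor}]. \]
\end{thm}

\begin{cor} \label{cor:lg}
A family of classes $x_v \in H^1(u_v \to W_v,Z \to G)$ comes from
$H^1(P \to \E,Z \to G)$ if and only if almost all $x_v$ are trivial and
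$\sum_v\iota_v^{-1}(x_v)=0$ in $\bar\Lambda/I\Lambda$.
\end{cor}
\begin{proof}
For a simply connected semi-simple group $H$, the set $H^1(\Gamma_v,H)$ is
trivial at finite $v$, and $H^1(\Gamma,H) \to \prod_vH^1(\Gamma_v,H)$ is
surjective \cite[Theorems 6.4 and 6.6]{PR94}. The first fact and the theorem
give necessity. Conversely, the theorem provides a global cocycle $z$ such
that each $x_v$ is represented by $\rho(y_v)\loc_v(z)$ with
$y_v \in Z^1(\Gamma_v,G^z_\tx{sc})$. Choose $y \in Z^1(\Gamma,G_\tx{sc}^z)$
with the local classes of the $y_v$, and take $\rho(y)z$.
\end{proof}

The proof of the theorem rests on two lemmas.

\begin{lem} \label{lem:fund}
Every finite subset of $D(\bar\Lambda)$ lies in the image of $D(\bar Y)$ for
some maximal $F$-torus $T \subset G$.
\end{lem}
\begin{proof}
Let $S \subset \dot V$ be a finite set containing the supports of the given
elements and a finite place $v_0$. Maximal tori can be prescribed up to
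rational conjugacy at finitely many places \cite[\S7.1, Corollary 3]{PR94},
so we may take $T$ fundamental at all $v \in S$. Then $Q^{\Gamma_v}=0$ for
finite $v \in S$, and $\hat H^0(\Gamma_v,Q)=H^2(\Gamma_v,T_\tx{sc})=0$ for
archimedean $v \in S$ \cite[\S10, Lemma 10.4]{Kot86}.

Given one of our elements $\lambda$, lift each $\lambda_v$ to
$\mu_v \in \bar Y$, with $\mu_v=0$ outside $S$. For large $E$ we have
$N_{E,v}\mu_v \in Q^{\Gamma_v}$. This norm is zero for finite $v$. For
archimedean $v$ we make it zero by changing $\mu_v$ by an element of $Q$.
Finally, subtract $\sum\mu_v \in Q \subset D_{v_0}(\bar Y)$ from $\mu_{v_0}$.
\end{proof}

\begin{lem} \label{lem:two}
Let $T_1,T_2 \subset G$ be maximal $F$-tori. If $\mu_1 \in D(\bar Y_1)$ and
$\mu_2 \in D(\bar Y_2)$ have the same image in $D(\bar\Lambda)$, then
$\iota(\mu_1)$ and $\iota(\mu_2)$ have the same image in
$H^1_\tx{ab}(P \to \E,Z \to G)$.
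\end{lem}
\begin{proof}
The lattices
$Y_1\times_\Lambda Y_2 \subset \bar Y_1\times_{\bar\Lambda}\bar Y_2$ define a
pair $[Z_0 \to T_0]$ with maps $p_i$ to $[Z \to T_i]$. Let $x$ be a cocycle
in $T_0$ representing $\iota(\mu_1,\mu_2)$. Then $p_ix$ represents
$\iota(\mu_i)$.

Choose $g \in G_\tx{sc}(\ol F)$ with $\Ad(g)T_1=T_2$. The map
$(y,q) \mapsto (y,\Ad(g)y+q)$ on cocharacters identifies
$T_1\times T_{2,\tx{sc}}$ with $T_0$ over $\ol F$, and $Z \times 1$ with
$Z_0$. In these coordinates $p_1(t,r)=t$ and $p_2(t,r)=\rho(r)\Ad(g)(t)$.
Define a morphism of varieties
\[ d : T_0 \to G_\tx{sc},\qquad d(t,r)=r\cdot g\cdot\Ad(t)(g^{-1}). \]
It satisfies $\rho(d(a))=p_2(a)p_1(a)^{-1}$ and $d(Z_0)=1$.

Since $\ker\rho$ is finite, a morphism from a connected variety to
$G_\tx{sc}$ is determined by its composite with $\rho$ and its value at one
point. It follows that $d$ is defined over $F$, and that
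\[ d(ab)=d(a)\cdot\Ad(p_1(a))(d(b)). \]
By this identity $d \circ x$ is a cocycle of $\E$ in $G_\tx{sc}^{p_1x}$. It
is trivial on $P$, so it is inflated from $\Gamma$. Finally,
$p_2x=\rho(d\circ x)\cdot p_1x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Given $\lambda \in D(\bar\Lambda)$, lift it to $\mu \in D(\bar Y)$ for some
maximal torus, and let $\iota(\lambda)$ be the image of $\iota(\mu)$. By the
two lemmas this is possible and unambiguous. Functoriality leaves no other
choice. The map is functorial because a homomorphism carries a maximal
$F$-torus into a maximal $F$-torus. It commutes with localization because
this holds for tori and $\iota_v$ is functorial.

Next we determine the fibres. Lift two elements $\lambda_1,\lambda_2$ of
$D(\bar\Lambda)$ to $\mu_1,\mu_2$ for the same torus $T$. If
$\lambda_2-\lambda_1 \in R(\Lambda)$, then by Lemma \ref{lem:R} we can
arrange $\mu_2-\mu_1 \in R(Y)$, so $\iota(\lambda_1)=\iota(\lambda_2)$.
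Conversely, if $\iota(\lambda_1)=\iota(\lambda_2)$, then cocycles $z_i$ in
$T$ representing $\iota(\mu_i)$ are related as in \eqref{eq:equiv}. That
equation forces $y$ to take values in $T_\tx{sc}$, where the twisting is
trivial. So $\iota(\mu_2-\mu_1)$ comes from $H^1(\Gamma,T_\tx{sc})$. By
Theorem \ref{thm:tori} we get $\mu_2-\mu_1 \in D(Q)+R(Y)$, and hence
$\lambda_2-\lambda_1 \in R(\Lambda)$.

For surjectivity, it is enough to show that every element of $H^1_\tx{ab}$
comes from a maximal torus. Let $z=(\phi,g)$ be a cocycle as in
\eqref{eq:pair}. Write $g=\rho(h)c$, with cochains $h$ in $G_\tx{sc}$ and $c$
in $Z(G)$. Then $\partial h$ is a $2$-cocycle in the centre $Z_\tx{sc}$ of
$G_\tx{sc}$. By Proposition \ref{pro:surj} its class is $\chi(\xi)$ for some
$\chi \in \Hom_F(P,Z_\tx{sc})$. For the pair $[Z_\tx{sc} \to G_\tx{sc}]$ we
have $D(\bar\Lambda)=\Hom_F(P,Z_\tx{sc})$. So Lemma \ref{lem:fund} and
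Theorem \ref{thm:tori} give a maximal torus $T$ such that $\chi$ extends to a
cocycle of $\E$ in $T_\tx{sc}$. By \eqref{eq:infres}, $\partial h=\partial h'$
for some cochain $h'$ in $T_\tx{sc}$. Now $z'=(\phi,\rho(h')c)$ is a cocycle
in $T$. The equality $\partial h=\partial h'$ says that $y=hh'^{-1}$ lies in
$Z^1(\Gamma,G_\tx{sc}^{z'})$, and we have $z=\rho(y)z'$.

It remains to consider the sequence. The groups $\Y_v$ are torsion, so $\sum$
takes values in the torsion subgroup. The composite is zero by the definition
of $D$, and exactness is Lemma \ref{lem:sum}.
\end{proof}

\section{Applications to transfer factors and multiplicities} \label{sec:app}

\subsection{Notation for this section}

From now on $\E$ is the gerbe of Proposition \ref{pro:gerbe}. For a reductive
pair $[Z \to G]$ with $\bar G=G/Z$ we have
$Z(\hat{\bar G})=\Hom(\bar\Lambda,\C^\times)$. Let $Z(\hat{\bar G})^{+_v}$
and $Z(\hat{\bar G})^+$ be the subgroups of characters trivial on
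$I_v\Lambda$ and on $I\Lambda$. The local pairing of \cite[\S5.3]{KalRI} is
$\<\iota_v(\lambda),s\>=s(\lambda)$ for $s \in Z(\hat{\bar G})^{+_v}$. By
Theorem \ref{thm:red}, for a global class $x$ the character $\<\loc_vx,-\>$
is trivial for almost all $v$, and
\begin{equation} \label{eq:rec}
\prod_v\<\loc_vx,s\>=1 \qquad\text{for } s \in Z(\hat{\bar G})^+.
\end{equation}

Fix an inner twist $\psi : G^* \to G$ with $G^*$ quasi-split, and a Whittaker
datum $\mf w$ for $G^*$. We take for $Z$ the centre of the derived group of
$G^*$, so that $\hat{\bar G}=\hat G_\tx{sc}\times Z(\hat G)^\circ$. Let
$Z_\tx{sc}$ and $\hat Z_\tx{sc}$ be the centres of $G^*_\tx{sc}$ and
$\hat G_\tx{sc}$. By Corollary \ref{cor:lift}, the cocycle
$\psi^{-1}\sigma(\psi)$ lifts to
$z_\tx{sc} \in Z^1(P \to \E,Z_\tx{sc} \to G^*_\tx{sc})$. Put
$z_{\tx{sc},v}=\loc_v(z_\tx{sc})$ and $z_v=\rho(z_{\tx{sc},v})$. Then
$(\psi,z_v)$ is a rigid inner twist over $F_v$. Replacing $\psi$ by
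$\psi\circ\Ad(g)$, and $z_\tx{sc}$ by the corresponding cohomologous cocycle,
gives rigid inner twists that are isomorphic to these through the identity of
$G$. We may therefore keep $\psi$ fixed.

\subsection{The adelic transfer factor}

Let $\mf e$ be a global endoscopic datum for $G^*$ with group $H$, and let
$\mf z$ be a $z$-pair for it with group $H_1$. Let $s \in \hat G_\tx{sc}$
lift the image in $\hat G_\tx{ad}$ of the endoscopic element. By the local
triviality condition in the definition of $\mf e$, for each $v$ there is
$(y_v',y_v'') \in \hat Z_\tx{sc}\times Z(\hat G)^\circ$ such that
$\dot s_v=(sy'_v,y''_v)$ lies in $Z(\hat{\bar H})^{+_v}$. This gives a
refined local endoscopic datum $\dot{\mf e}_v$.

Let $\gamma_1 \in H_1(F_v)$ and $\delta \in G(F_v)$ be related strongly
regular elements. Write $\delta=\psi(\Ad(g)\delta^*)$ with
$\delta^* \in G^*(F_v)$ and $g \in G^*_\tx{sc}(\ol{F_v})$, and let $T$ be the
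centralizer of $\delta^*$. Then $x_v(w)=g^{-1}z_{\tx{sc},v}(w)\,{}^wg$ lies
in $Z^1(u_v \to W_v,Z_\tx{sc} \to T_\tx{sc})$. The normalized transfer factor
of \cite[(5.1), Proposition 5.6]{KalRI} is
\[ \Delta[\mf w_v,\dot{\mf e}_v,\mf z_v,\psi,z_v](\gamma_1,\delta)
=\Delta^*_v(\gamma_1,\delta^*)\,\<\rho(x_v),\dot s_v\>^{-1}. \]
Here $\Delta_v^*$ is the Whittaker-normalized factor for $G^*$, and
$\dot s_v$ is carried to the dual of $T/Z$ by the admissible isomorphism
attached to $(\gamma_1,\delta^*)$. Put
\[ \Delta_v[s]=\<z_{\tx{sc},v},y'_v\>\,
\Delta[\mf w_v,\dot{\mf e}_v,\mf z_v,\psi,z_v]. \]
Since $x_v$ and $z_{\tx{sc},v}$ are cohomologous in $G^*_\tx{sc}$,
functoriality gives
$\<\rho(x_v),\dot s_v\>=\<x_v,s\>\<z_{\tx{sc},v},y_v'\>$. Hence
\begin{equation} \label{eq:delta}
\Delta_v[s](\gamma_1,\delta)=\Delta_v^*(\gamma_1,\delta^*)\,\<x_v,s\>^{-1},
\end{equation}
which does not depend on $(y_v',y_v'')$.

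\begin{pro} \label{pro:tf}
Assume, as in \cite{LS87} and \cite{KalGRI}, that there is a related pair of
strongly regular elements of $H_1(F)$ and $G(F)$. Then the canonical adelic
transfer factor is $\Delta_\A=\prod_v\Delta_v[s]$. At a related pair of
strongly regular adelic points, almost all factors equal $1$.
\end{pro}
\begin{proof}
We use two facts from \cite[\S6.4]{LS87} and \cite[\S5.3, \S7.3]{KS99}.
First, a family of local transfer factors has the asserted properties if, at
one related pair of rational points, its values are almost all $1$ and have
product $1$. Second, the family $(\Delta_v^*)$ for $G^*$ has such values at
every related pair of rational points.

Let $(\gamma_1,\delta)$ be a rational pair. We may take $\delta^* \in G^*(F)$
and $g \in G^*_\tx{sc}(\ol F)$ independent of $v$. The $x_v$ are then the
localizations of the global cocycle $e \mapsto g^{-1}z_\tx{sc}(e)\,{}^eg$ in
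$T_\tx{sc}$. The image of $s$ in the dual torus $\hat T/Z(\hat G)$ of
$T_\tx{sc}$ is fixed by $\Gamma$. So \eqref{eq:rec} applies to $s$ and the
pair $[Z_\tx{sc} \to T_\tx{sc}]$, and \eqref{eq:delta} finishes the proof.
\end{proof}

The translation of this proposition into \cite[Hypothesis 9.5.1]{Art13} is a
change of language, for which see \cite[\S4.6]{KalGRI}.

\subsection{The global pairing}

Let $\varphi : L_F \to {}^LG$ be a generic global parameter, with
localizations $\varphi_v$. Let $S_{\varphi_v}$ be the centralizer of
$\varphi_v$ in $\hat G$, and $S^+_{\varphi_v}$ its preimage in
$\hat{\bar G}$. Let $S_\varphi^\tx{ad}$ consist of the elements of
$\hat G_\tx{ad}$ that centralize $\varphi$ and lift to every $S_{\varphi_v}$.
Let $S^\tx{sc}_\varphi$ be its preimage in $\hat G_\tx{sc}$, and put
$\mc S_\varphi=\pi_0(S_\varphi^\tx{ad})$.

We assume the local conjecture of \cite[\S5.4]{KalRI}. It attaches to each
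member $\pi_v$ of the $L$-packet of $\varphi_v$ on $G(F_v)$ an irreducible
representation $\tau_v$ of $\pi_0(S^+_{\varphi_v})$, depending on $\mf w_v$
and on the isomorphism class of $(G,\psi,z_v,\pi_v)$, with the following
properties.
\begin{enumerate}
\item The group $Z(\hat{\bar G})^{+_v}$ acts on $\tau_v$ by $\<z_v,-\>$.
\item On the trivial rigid inner twist, $\tau_v=1$ corresponds to the
$\mf w_v$-generic member.
\item For semi-simple $\dot s \in S_{\varphi_v}^+$, the distribution
$\sum_{\pi_v}\tr\tau_v(\dot s)\,\Theta_{\pi_v}$ is, up to the Kottwitz sign
of $G$ at $v$, the transfer of the stable endoscopic character attached to
$(\varphi_v,\dot s)$. The transfer is taken with respect to the normalized
factor for $\dot s^{-1}$.
\end{enumerate}

Let $\Pi_\varphi$ be the set of families $(\pi_v)$ with $\tau_v=1$ for almost
all $v$. Such a family defines a representation $\pi=\otimes'_v\pi_v$ of
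$G(\A)$, by the following argument of Ta\"ibi. By Corollary \ref{cor:unr} and
Lang's theorem, for almost all $v$ the twist $(\psi,z_v)$ is isomorphic to
the trivial one by an isomorphism defined over $O_{F_v}$. This isomorphism
takes $\pi_v$ to the generic member of the packet of an unramified parameter.
For almost all $v$ that member is spherical for $G^*(O_{F_v})$ by
\cite{CS80}.

\begin{pro} \label{pro:pair}
Let $\pi \in \Pi_\varphi$ and $s \in S_\varphi^\tx{sc}$. Choose
$(y'_v,y''_v) \in \hat Z_\tx{sc}\times Z(\hat G)^\circ$ with
$(sy_v',y_v'') \in S_{\varphi_v}^+$. Then almost all factors of
\[ \<s,\pi\>=\prod_v\<z_{\tx{sc},v},y_v'\>^{-1}\tr\tau_v(sy'_v,y''_v) \]
equal $1$, and $\<-,\pi\>$ descends to the character of a finite-dimensional
representation of $\mc S_\varphi$. It does not depend on the choices of
$(y'_v,y''_v)$, $z_\tx{sc}$, and $\mf w$.
\end{pro}
\begin{proof}
Consider the homomorphism
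$S_{\varphi_v}^+\times\hat Z_\tx{sc} \to \hat G_\tx{sc}$ sending $((a,b),c)$
to $ac$. Its image $S_v'$ contains $S_\varphi^\tx{sc}$. Its kernel consists
of the elements $((a,b),a^{-1})$ with $(a,b) \in Z(\hat{\bar G})^{+_v}$. By
property 1, $\tau_v\otimes\<z_{\tx{sc},v},-\>$ is trivial on this kernel. It
therefore descends to a representation $\tau'_v$ of $\pi_0(S_v')$, and the
factor at $v$ is $\tr\tau_v'(s)$. This does not involve $(y_v',y_v'')$, and
$\tau'_v$ is trivial for almost all $v$. The group $\hat Z_\tx{sc}$ acts on
$\bigotimes_v\tau_v'$ by $\prod_v\<z_{\tx{sc},v},-\>$, which is trivial by
\eqref{eq:rec}. So $\bigotimes_v\tau'_v$ is a representation of
$\mc S_\varphi$.

Now replace $(z_\tx{sc},\mf w)$ by another choice $(az_\tx{sc},\mf w')$,
where $a \in Z^1(\E,Z_\tx{sc})$. Every component of $S^\tx{sc}_\varphi$
contains a semi-simple element, so we may take $s$ semi-simple. Then
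$(\varphi,s)$ determines a global endoscopic datum. By property 3,
$\sum_{\pi_v}\tr\tau'_v(s)\Theta_{\pi_v}$ is the transfer with respect to
$\Delta_v[s^{-1}]$ of a distribution that does not depend on our choices. The
new choice multiplies $\Delta_v[s^{-1}]$ by a constant $c_v$. By linear
independence of characters, it multiplies $\tr\tau_v'(s)$ by $c_v$ as well.

By \eqref{eq:delta}, we may take for $c_v$ the constant that arises for the
trivial inner twist of $G^*$ when $(1,\mf w)$ is replaced by $(a,\mf w')$.
The quasi-split group $G^*$ always has related pairs of rational points. So
Proposition \ref{pro:tf}, applied to $G^*$ with each of these two choices,
shows that almost all $c_v$ equal $1$ and that $\prod_vc_v=1$.
\end{proof}

\end{document}
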